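\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{{\Uparrow}}
\newcommand{\dn}{{\Downarrow}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Prob}{Pr}

\begin{document}

\title[Storage time of the Majorana chain]{Storage time of the Majorana chain\\ with and without disorder}
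\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the storage time of a qubit in the Majorana chain of length $N$, in the error correction model of Bravyi and K\"onig. For i.i.d.\ chemical potentials $\mu_j$ smaller than the coupling, it is of exact order $\prod_{j\le N}|\mu_j|^{-1}$, however weak the disorder. Exponential growth was previously known for this model only under a conjectured multi-point localization property. We also show that two-point localization suffices for general local quadratic perturbations, and that without disorder the storage time is asymptotic to an explicit multiple of $\log N$. The main tool is a lower bound for Pfaffian correlation functions that is uniform in time and in the number of points.
\end{abstract}

\maketitle

\section{Introduction}

A topological quantum memory keeps a qubit in the degenerate ground space of a local Hamiltonian. An unknown static perturbation creates excitations at positive density, and their motion eventually corrupts the qubit. Disorder should pin the excitations and so prolong the life of the memory. Bravyi and K\"onig \cite{BK} made this idea precise for Kitaev's Majorana chain \cite{Kit}. They predicted a storage time that is logarithmic in the length of the chain without disorder, and exponential with it. Their problem motivated much of the work on multi-point correlation functions in \cite{SW,HY}. In this paper we prove both predictions, with exact asymptotics.

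We begin with the model. Let $X_j,Y_j,Z_j$ be the Pauli matrices on $(\C^2)^{\otimes N}$, and define Majorana operators by
\[
c_{2j-1}=X_1\cdots X_{j-1}Z_j,\qquad c_{2j}=-X_1\cdots X_{j-1}Y_j .
\]
Then $-ic_{2j-1}c_{2j}=X_j$ and $-ic_{2j}c_{2j+1}=Z_jZ_{j+1}$. The chain with coupling $1$ and chemical potential $(\mu_j)$ is
\begin{equation}\label{eq:H}
H=\frac i2\sum_{j=1}^{N-1}c_{2j}c_{2j+1}-\frac i2\sum_{j=1}^N\mu_jc_{2j-1}c_{2j}
=-\frac12\sum_{j=1}^{N-1}Z_jZ_{j+1}+\frac12\sum_{j=1}^N\mu_jX_j .
\end{equation}
A qubit is encoded as a unit vector $\varphi$ in the span of the all-up state $\up$ and the all-down state $\dn$. It evolves under $H$ for a time $t$. One then measures every $Z_jZ_{j+1}$ and removes the domain walls by flipping as few spins as possible, with any fixed rule for ties. This recovery map $\mathcal R$ uses no knowledge of the potential. The \emph{storage fidelity} and the \emph{storage time} are
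\[
F_N(t)=\min_\varphi\big\la\varphi,\mathcal R\big(e^{-itH}|\varphi\ra\la\varphi|e^{itH}\big)\varphi\big\ra,
\qquad T_N(F_0)=\inf\{t\ge0:F_N(t)<F_0\}.
\]

We also allow more general perturbations. For a real skew-symmetric $2N\times2N$ matrix $B$, put $H_B=\frac i4\sum_{p,q}B_{pq}c_pc_q$. Then \eqref{eq:H} is $H_A$ with $A=A_0+V$, where the nonzero entries above the diagonal are $(A_0)_{2j,2j+1}=1$ and $V_{2j-1,2j}=-\mu_j$.

\begin{definition}\label{def:adm}
Fix $\eps$ and $R_0$ independent of $N$. A real skew-symmetric matrix $V$ with $\|V\|\le\eps$ and $V_{pq}=0$ for $|p-q|>R_0$ is \emph{admissible} if either
\begin{itemize}
\item[(a)] $\eps<1$ and $V$ is a chemical potential as in \eqref{eq:H}, or
\item[(b)] $\eps<1/2$.
\end{itemize}
We put $g=1-\eps$ in case (a) and $g=1-2\eps$ in case (b). In both cases $A=A_0+V$ and $H=H_A$.
\end{definition}

By Weyl's inequality, $2N-2$ eigenvalues of $iA$ have modulus in $[1-\eps,1+\eps]$. We call the middle two $\pm\delta_N$, with $\delta_N\ge0$, and write $\Pi$ for their spectral projection. The ground state splitting $\delta_N$ is exponentially small, see Lemma \ref{lem:edge}.

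Bravyi and K\"onig derived an exponential storage time from a hypothesis on the minors of $e^{tA}$ of all orders, which they called multi-point dynamical localization. They conjectured it for $\mu_j$ uniform on $[\mu-\eta,\mu+\eta]$ when $\mu\ll\eta\ll1$. Sims and Warzel \cite{SW} and Aza, Bru and de Siqueira Pedra \cite{ABP} deduced the decay of such minors from two-point localization, in distances weaker than the one required. Han and Yang \cite{HY} reached the required distance for operators with uniformly localized eigenfunctions, a class that excludes the Anderson model. Under two-point localization alone, their bound in this distance loses a power of $N$ for each point. Kay \cite{Kay} related the storage time to the magnetization and argued, partly by perturbation theory, for a logarithmic time in the clean chain and at least a polynomial time with disorder. Recovery maps adapted to the perturbation were studied in \cite{MRLC}, and majority decoding of noisy ground states in \cite{WG}. To our knowledge, neither prediction of \cite{BK} has been proved.

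Our first theorem gives the whole fidelity curve of the disordered chain. It needs neither strong disorder, nor a weak perturbation, nor a density.

\begin{theorem}\label{thm:iid}
Let the $\mu_j$ in \eqref{eq:H} be i.i.d.\ with $|\mu_j|\le\eps<1$. Assume that $|\mu_1|$ is not almost surely constant and that $\E|\mu_1|^{-s_0}<\infty$ for some $s_0>0$. Then
\begin{equation}\label{eq:main}
\E\,\sup_{t\in\R}\Big|F_N(t)-\cos^2\frac{\delta_Nt}2\Big|\le Ce^{-cN},
\end{equation}
where
\begin{equation}\label{eq:delta}
(1-\eps^2)\prod_{j=1}^N|\mu_j|\le\delta_N\le\prod_{j=1}^N|\mu_j| .
\end{equation}
Almost surely, for every $F_0\in(0,1)$,
\begin{equation}\label{eq:T}
\lim_{N\to\infty}\delta_NT_N(F_0)=2\arccos\sqrt{F_0},\qquad
\lim_{N\to\infty}\frac{\log T_N(F_0)}N=\E\log\frac1{|\mu_1|}>0 .
\end{equation}
\end{theorem}

This covers the potential of \cite{BK} for all $\mu$ and $\eta>0$ with $|\mu|+\eta<1$. Our second theorem shows that no multi-point hypothesis is needed for any admissible perturbation. It assumes no independence.

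\begin{theorem}\label{thm:twopoint}
For each $N$ let $V$ be a random admissible perturbation. Suppose that
\begin{equation}\label{eq:DL}
\E\,\sup_{t\in\R}\big|\big(e^{tA}(1-\Pi)\big)_{pq}\big|\le f(|p-q|),\qquad\sum_{n\ge1}nf(n)<\infty,
\end{equation}
with $f$ independent of $N$. Then $\E\sup_t|F_N(t)-\cos^2(\delta_Nt/2)|\to0$. In particular there is $c=c(\eps,R_0)>0$ such that $\PP(T_N(F_0)\ge e^{cN})\to1$ for every $F_0\in(0,1)$.
\end{theorem}

Our third theorem treats the clean chain throughout its topological phase.

\begin{theorem}\label{thm:clean}
Let $\mu_j=\mu\in(0,1)$ for all $j$, and put
\begin{equation}\label{eq:lambda}
\lambda=\frac2\pi\Big(\mu-\sqrt{1-\mu^2}\,\arcsin\mu\Big),\qquad t_N=\frac{\log N}{2\lambda}.
\end{equation}
Fix $\theta\in(0,1)$ and $C_0>2$. As $N\to\infty$, $F_N\to1$ uniformly on $[0,(1-\theta)t_N]$, and $F_N\to\frac12$ uniformly on $[(1+\theta)t_N,C_0t_N]$. Hence $T_N(F_0)/t_N\to1$ for every $F_0\in(\frac12,1)$.
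\end{theorem}

\begin{remark}
Conjugation by $Z_j$ changes the sign of $\mu_j$ and, by Lemma \ref{lem:fid}, preserves $F_N$. So Theorem \ref{thm:clean} applies whenever $|\mu_j|$ is a constant in $(0,1)$, and the randomness assumption in Theorem \ref{thm:iid} is necessary.
\end{remark}

We now describe the proofs. They bypass the hypothesis of \cite{BK}, about which we make no claim. The fidelity is the probability that a majority vote of the spins is correct. The mean of $Z_j$ is a Pfaffian of order $2j$, and what the memory needs is a \emph{lower} bound on it, including its sign. At weak disorder this Pfaffian can be very small, so it cannot be treated as a perturbation of $1$.

The key step is Proposition \ref{prop:pf}. Conservation of the one-particle energy keeps the singular values of the matrix in the Pfaffian away from zero at all times. Their even multiplicity extends this to the full range $\eps<1$. The Pfaffian therefore stays positive, and its logarithm is controlled by two-point functions. For Theorem \ref{thm:iid} we add large deviation bounds for the disorder and for the vote. For Theorem \ref{thm:clean} we compute the decay rate of the Pfaffian and prove a central limit theorem for the vote.

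Sections \ref{sec:ising} and \ref{sec:wire} state applications. Section \ref{sec:det} contains the deterministic estimates. Theorems \ref{thm:iid}, \ref{thm:twopoint} and \ref{thm:clean} are proved in Sections \ref{sec:iid}, \ref{sec:two} and \ref{sec:clean}, and Section \ref{sec:app} completes the applications.

We always take $N$ large. The constants $C,c>0$ may depend on fixed parameters, such as $\eps$ and the law of the potential, but not on $N$, $t$ or the sites. The symbols $\E$ and $\PP$ refer to the disorder.

\section{Application: order after a quench in the quantum Ising chain}\label{sec:ising}

Put
\[
\psi_t=e^{-itH}\up,\qquad M=\sum_{j=1}^NZ_j,\qquad d_j=\min(j,N+1-j).
\]
For a stationary nonzero potential, $\psi_t$ has positive energy density above the ground state. At such energies a one-dimensional chain in thermal equilibrium has no order. Huse et al.\ \cite{HNOPS} proposed that localization can preserve order nonetheless, and Ro\'osz, Lin and Igl\'oi \cite{RLI} observed numerically a magnetization plateau of exponential duration. We prove that order persists for this long at arbitrarily weak disorder.

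\begin{theorem}\label{thm:order}
Under the assumptions of Theorem \ref{thm:iid} there is $\kappa>0$ such that, with probability at least $1-Ce^{-cN}$, we have $\la\psi_t,M\psi_t\ra\ge\kappa N$ for all $|t|\le\kappa/\delta_N$.
\end{theorem}

Without disorder the magnetization decays exponentially.

\begin{theorem}\label{thm:cef}
Let $\mu_j=\mu\in(0,1)$, and let $\lambda$ be as in \eqref{eq:lambda}. Then $\la\psi_t,Z_j\psi_t\ra=e^{-\lambda t+o(t)}$ as $t\to\infty$, uniformly over all $N$ and $j$ with $d_j\ge30t$.
\end{theorem}

This rate is due to Calabrese, Essler and Fagotti \cite{CEF}, who obtained it by summing stationary phase asymptotics of traces. We give a proof because Theorem \ref{thm:clean} needs the sign and the uniformity. Proposition \ref{prop:pf} justifies the summation.

\section{Application: wires with unequal hopping and pairing}\label{sec:wire}

The Hamiltonian \eqref{eq:H} describes a wire whose hopping and pairing amplitudes agree. The general model of \cite{Kit,BK} has one more term, proportional to their difference $\upsilon$:
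\begin{equation}\label{eq:XY}
H=-\frac12\sum_{j=1}^{N-1}\big(Z_jZ_{j+1}-\upsilon Y_jY_{j+1}\big)+\frac12\sum_{j=1}^N\mu_jX_j .
\end{equation}
Two-point localization for this model was proved by Chapman and Stolz \cite{CS}. With Theorem \ref{thm:twopoint} it gives the following.

\begin{theorem}\label{thm:wire}
In \eqref{eq:XY} let $\upsilon\ne0$, and let the $\mu_j$ be i.i.d.\ and not almost surely constant, with $|\upsilon|+|\mu_j|\le\eps<1/2$. Then $\E\sup_t|F_N(t)-\cos^2(\delta_Nt/2)|\to0$, and $\PP(T_N(F_0)\ge e^{cN})\to1$ for every $F_0\in(0,1)$.
\end{theorem}

\section{Edge modes and the Pfaffian bound}\label{sec:det}

In this section $V$ is a fixed admissible perturbation. For $v\in\R^{2N}$ put $c(v)=\sum_pv_pc_p$, so that $\|c(v)\|=|v|$. Since $[H_B,c(v)]=ic(Bv)$, we have
\begin{equation}\label{eq:heis}
e^{itH_B}c(v)e^{-itH_B}=c(e^{-tB}v).
\end{equation}
Every $H_B$ commutes with $\bar X=X_1\cdots X_N$.

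\subsection{Reduction to the magnetization}

Let $\mathcal G\subset\{\pm1\}^N$ be the set of configurations that are decoded to $\up$. It contains exactly one of each pair $\pm\sigma$, and it contains all $\sigma$ with $M>0$.

\begin{lemma}\label{lem:fid}
$F_N(t)=\|\mathbf 1_{\mathcal G}\psi_t\|^2$.
\end{lemma}

\begin{proof}
The Kraus operators of $\mathcal R$ are $|\up\ra\la\sigma|+|\dn\ra\la-\sigma|$ for $\sigma\in\mathcal G$. Composed with $e^{-itH}$, they act on the code space as $\psi_t(\sigma)+\psi_t(-\sigma)\bar X$. With $x=\la\varphi,\bar X\varphi\ra$, the fidelity of $\varphi$ is therefore
\[
\sum_{\sigma\in\mathcal G}|\psi_t(\sigma)+x\psi_t(-\sigma)|^2
=\|\mathbf 1_{\mathcal G}\psi_t\|^2+x^2\|\mathbf 1_{\mathcal G^c}\psi_t\|^2+x\la\psi_t,\bar X\psi_t\ra .
\]
The last term equals $x\la\up,\dn\ra=0$, so the minimum is at $x=0$.
\end{proof}

The computation is unchanged if $\varphi$ is entangled with an idle reference system, as it is in \cite{BK}. The next lemma is a form of the known stability of the edge modes \cite{Kit,BK}.

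\begin{lemma}\label{lem:edge}
We have $\delta_N\le Ce^{-cN}$. The range of $\Pi$ has a real orthonormal basis $\alpha,\beta$ with $|\alpha_p|\le Ce^{-cp}$ and $|\beta_p|\le Ce^{-c(2N-p)}$. In particular $|\Pi_{pq}|\le Ce^{-c|p-q|}$. The constants depend only on $\eps$ and $R_0$. In case (a), \eqref{eq:delta} holds.
\end{lemma}

\begin{proof}
Let $\Pi_0$ be the projection onto $e_1,e_{2N}$, so that $A_0^2=\Pi_0-1$. Put $u=\sum_{n\ge0}(A_0V)^ne_1$. Then $|u_p|\le Ce^{-cp}$ and $u=e_1+A_0Vu$. Hence $\Pi_0u=e_1$ and $Au=\Pi_0Vu$. By skew-symmetry $0=\la u,Au\ra=(Vu)_1$, so $|Au|=|(Vu)_{2N}|\le Ce^{-cN}$. This bounds $\delta_N$, and also $|(1-\Pi)u|\le|Au|/(1-\eps)$. Define $v$ in the same way from $e_{2N}$. Since $|\la u,v\ra|\le Ce^{-cN}$, the Gram--Schmidt process applied to $\Pi u,\Pi v$ gives $\alpha,\beta$.

In case (a), $\delta_N$ is the least singular value of the bidiagonal matrix $D$ with $D_{jj}=\mu_j$ and $D_{j,j+1}=1$. We may assume that $\Delta=\prod_j|\mu_j|\ne0$. The inverse of $D$ is upper triangular, and for $k\le j$
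\[
|(D^{-1})_{kj}|=|\mu_k\cdots\mu_j|^{-1}\le\Delta^{-1}\eps^{k-1}\eps^{N-j},
\]
with equality at $(k,j)=(1,N)$. So $\Delta^{-1}\le\|D^{-1}\|\le\|D^{-1}\|_{\HS}\le\Delta^{-1}/(1-\eps^2)$.
\end{proof}

We now remove the slow rotation of the edge modes. Put $A'=A(1-\Pi)$ and $\phi_t=e^{-itH_{A'}}\up$.

\begin{lemma}\label{lem:red}
For $\kappa\in(0,1)$ and $t\in\R$,
\[
\big|F_N(t)-\cos^2(\delta_Nt/2)\big|\le4\|\mathbf 1_{M\le\kappa N}\phi_t\|+Ce^{-c\kappa N}.
\]
\end{lemma}

\begin{proof}
Choose the sign of $\beta$ so that $A\Pi=\delta_N(\alpha\beta^T-\beta\alpha^T)$. Then $H=H_{A'}+\frac i2\delta_Nc(\alpha)c(\beta)$, and the two terms commute. Thus
\begin{equation}\label{eq:split}
\psi_t=\cos(\delta_Nt/2)\,\phi_t+\sin(\delta_Nt/2)\,c(\alpha)c(\beta)\phi_t .
\end{equation}
Let $n=\lfloor\kappa N/4\rfloor$. Truncate $\alpha$ to its first $2n$ coordinates and $\beta$ to its last $2n$. This changes $c(\alpha)c(\beta)$ by at most $Ce^{-c\kappa N}$. The truncated product is $\bar X$ times a contraction acting on $2n$ spins, so it maps the subspace $\{M>\kappa N\}$ into $\{M<0\}$. Hence
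\[
\|\mathbf 1_{\mathcal G}\psi_t-\cos(\delta_Nt/2)\phi_t\|\le2\|\mathbf 1_{M\le\kappa N}\phi_t\|+Ce^{-c\kappa N},
\]
and Lemma \ref{lem:fid} applies.
\end{proof}

\subsection{The Pfaffian bound}\label{sec:pf}

Let $B$ be either $A$ or $A'$, and put $O_t=e^{tB}$ and $U_t=e^{-itH_B}$. In both cases $O_t$ is orthogonal and commutes with $A$. We write $\la\cdot\ra_t$, $\Var_t$ and $\Prob_t$ for expectation, variance and probability in the state $U_t\up$. Put $m_j(t)=\la Z_j\ra_t$ and $Z_j(t)=U_t^*Z_jU_t$. For a time horizon $t_*\in(0,\infty]$ define
\begin{equation}\label{eq:rho}
Q(p,q)=\sup_{|t|\le t_*}|(O_t)_{pq}|,\qquad
\rho_j(r)=\sum_{\substack{1\le p<2j\le q\le2N\\ q-p\ge r}}Q(p,q).
\end{equation}
Note that $Q(p,q)=Q(q,p)\le1$.

We add two indices $0$ and $2N+1$, on which $A_0,V,B$ vanish and $O_t$ is the identity. Let $\Gamma_0$ be the skew-symmetric orthogonal matrix with $(\Gamma_0)_{2k,2k+1}=1$ for $0\le k\le N$. Let $P_j$ be the projection onto the indices $0,\dots,2j-1$. It commutes with $A_0$ and $\Gamma_0$. Put
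\[
\Gamma_t=O_t\Gamma_0O_t^T,\qquad K_j(t)=(1-P_j)\Gamma_tP_j .
\]

\begin{proposition}\label{prop:pf}
Suppose that $\rho_j(d_j)\le g/16$. Then for all $|t|\le t_*$ the matrix $K=K_j(t)$ satisfies
\begin{equation}\label{eq:pf1}
\|K\|^2\le1-g^2/16,\qquad m_j(t)=\det(1-K^TK)^{1/4}.
\end{equation}
Consequently
\begin{equation}\label{eq:pf2}
m_j(t)\ge\exp\big(-4g^{-2}\|K\|_{\HS}^2\big)\ge\exp\big(-16g^{-2}\rho_j(0)\big).
\end{equation}
\end{proposition}

\begin{proof}
Write $P=P_j$.

\emph{Step 1: the Pfaffian.} Add a spin $0$, and put $\tilde c_0=-Y_0$, $\tilde c_{2N+1}=-Z_0$, and $\tilde c_p=X_0c_p$ for $1\le p\le2N$. These are Majorana operators, and $\tilde c_p\tilde c_q=c_pc_q$ for $1\le p,q\le2N$. The operator $-i\tilde c_{2k}\tilde c_{2k+1}$ equals $Z_kZ_{k+1}$ for $k<N$, and $X_0\bar XZ_NZ_0$ for $k=N$. All of these fix
\[
\Omega=2^{-1/2}({\uparrow}\otimes\up+{\downarrow}\otimes\dn).
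\]
So $\Omega$ is quasi-free with covariance $\Gamma_0$, and by \eqref{eq:heis} $U_t\Omega$ is quasi-free with covariance $\Gamma_t$. The spin flip symmetry and Wick's rule give
\begin{equation}\label{eq:wick}
m_j(t)=\la U_t\Omega,Z_0Z_jU_t\Omega\ra=\Pf\big((\Gamma_t)_{pq}\big)_{0\le p,q\le2j-1}.
\end{equation}

\emph{Step 2: the least singular value.} Let $s$ be the least singular value of the matrix in \eqref{eq:wick}. We claim that $s\ge g/4$. Take a real unit vector $v=Pv$ with $|P\Gamma_tv|=s$. The matrix is real skew-symmetric of even size, so all its singular values have even multiplicity. We may therefore require that $v_{2j-1}=0$. In case (a) the only entry of $(1-P)VP$ that can be nonzero is at $(2j,2j-1)$, and so $(1-P)Vv=0$. In case (b) we use $|(1-P)Vv|\le\eps$. In both cases
\begin{equation}\label{eq:cut}
|(1-P)Av|\le1-\eps-g .
\end{equation}

Let $\Pi_\partial$ be the projection onto the indices $0,1,2N,2N+1$. It commutes with $P$ and $\Gamma_0$, and $A_0+\Gamma_0\Pi_\partial=\Gamma_0$. Put $\Gamma^\partial=O_t\Gamma_0\Pi_\partial O_t^T$. Since $O_t$ commutes with $A$,
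\[
A+\Gamma^\partial=O_t(A+\Gamma_0\Pi_\partial)O_t^T=\Gamma_t+O_tVO_t^T .
\]
It follows that
\begin{equation}\label{eq:energy}
\la(A+\Gamma^\partial)v,\Gamma_tv\ra\ge1-\eps .
\end{equation}
The boundary term almost commutes with $P$:
\begin{equation}\label{eq:bdry}
\|[P,\Gamma^\partial]\|\le2\|[P,O_t]\Pi_\partial\|\le2\big(|[P,O_t]e_1|+|[P,O_t]e_{2N}|\big)\le4\rho_j(d_j)\le g/4 .
\end{equation}
Split the scalar product in \eqref{eq:energy} with $P$ and $1-P$. Using $\|A+\Gamma^\partial\|\le3$, \eqref{eq:cut} and \eqref{eq:bdry}, we get
\[
1-\eps\le3s+(1-\eps-g)+g/4 .
\]
This proves the claim.

\emph{Step 3: conclusion.} By Step 2, the continuous function $m_j(t)$ does not vanish for $|t|\le t_*$. As $m_j(0)=1$, it is positive. Since $\Gamma_t$ is orthogonal, $(P\Gamma_tP)^T(P\Gamma_tP)=P-K^TK$. Together with $\Pf^2=\det$, this gives \eqref{eq:pf1}.

The first inequality in \eqref{eq:pf2} follows from $-\log(1-x)\le x/(1-x)$. For the second, $[P,\Gamma_0]=0$ gives
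\[
2\|K\|_{\HS}^2=\|[P,\Gamma_t]\|_{\HS}^2\le4\|[P,O_t]\|_{\HS}^2\le8\rho_j(0).\qedhere
\]
\end{proof}

We also need a version of the zero-velocity Lieb--Robinson bound of \cite{HSS}.

\begin{lemma}\label{lem:loc}
For $|t|\le t_*$ and each integer $r\ge0$ there is a self-adjoint contraction $Z_j^r(t)$, acting on the spins in $[j-r,j+r]$, with $\|Z_j(t)-Z_j^r(t)\|\le2\rho_j(r)$. For every set $S$ of sites,
\begin{equation}\label{eq:var}
\Var_t\sum_{j\in S}Z_j\le(4r+1)|S|+8N\sum_{j=1}^N\rho_j(r).
\end{equation}
\end{lemma}

\begin{proof}
Put $\Sigma=2P_j-1$, so that $Z_jc(v)Z_j=c(\Sigma v)$. The unitary $W=Z_jZ_j(t)$ commutes with $\bar X$, so it is an even polynomial in the $c_p$. By \eqref{eq:heis}, $Wc(v)W^*=c(\Sigma O_t^T\Sigma O_tv)$. Hence $\|[W,c_p]\|=2|[P_j,O_t]e_p|$.

The contraction $W\mapsto\frac12(W+c_pWc_p)$ deletes the even monomials that contain $c_p$ and fixes the other even monomials. Apply it for every $p\notin[2(j-r)-1,2(j+r)]$. The result $W'$ acts on the spins in $[j-r,j+r]$. Summing over these $p$,
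\[
\|W-W'\|\le\sum_p|[P_j,O_t]e_p|\le2\rho_j(r).
\]
Let $Z_j^r(t)$ be the self-adjoint part of $Z_jW'$. As $\up$ is a product state, the covariance of $Z_j$ and $Z_k$ has modulus at most $4\rho_j(r)+4\rho_k(r)$ when $|j-k|>2r$. This gives \eqref{eq:var}.
\end{proof}

\section{Proof of Theorem \ref{thm:iid}}\label{sec:iid}

In this section $B=A'$ and $t_*=\infty$. Thus $O_t=\Pi+e^{tA}(1-\Pi)$ and $U_t\up=\phi_t$.

\subsection{Most sites are localized}

\begin{proposition}\label{prop:good}
There is $c_1>0$ with the following property. For every $\eta>0$ there are $C_1,C,c>0$ such that, with probability at least $1-Ce^{-cN}$, all but at most $\eta N$ sites $j$ satisfy
\begin{equation}\label{eq:good}
\rho_j(r)\le C_1e^{-c_1r}\quad\text{for all }r\ge0 .
\end{equation}
\end{proposition}

We follow the familiar route from Furstenberg's theorem to the absence of double resonances, see \cite{CKM,DK,JZ,MS}. We give the details because the exceptional events must be local.

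Put $\nu_j=|\mu_j|$ and $I=[1-\eps,1+\eps]$. A diagonal unitary conjugates $iA$ to the Jacobi matrix $h$ with zero diagonal and off-diagonal entries $\nu_1,1,\nu_2,1,\dots,\nu_N$. Call $\{2j,2j+1\}$ the \emph{cell} $j$, for $0\le j\le N$. If $hu=Eu$, put $u_0=u_{2N+1}=0$ and $\vec u_j=(u_{2j+1},u_{2j})^T$. Then $\vec u_j=\Phi_j\vec u_{j-1}$, where $\Phi_j=\Phi(\nu_j)$ and
\[
\Phi(\nu)=\begin{pmatrix}1&E\\0&1\end{pmatrix}
\begin{pmatrix}-\nu&0\\0&-1/\nu\end{pmatrix}
\begin{pmatrix}1&0\\-E&1\end{pmatrix}\in SL_2(\R).
\]

\begin{lemma}\label{lem:ldt}
There is $a>0$ such that $\PP(|\Phi_r\cdots\Phi_1v|\le e^{ar})\le Ce^{-cr}$ for all $E\in I$, all unit vectors $v$ and all $r\ge1$. The same holds with each $\Phi_j$ replaced by $\Phi_j^{-1}$.
\end{lemma}

\begin{proof}
Take distinct $\nu,\nu'>0$ in the support of $\nu_1$. The matrix $\Phi(\nu')^{-1}\Phi(\nu)$ is hyperbolic, with eigenlines spanned by $(1,E)$ and $(0,1)$. The matrix $\Phi(\nu)\Phi(\nu')^{-1}$ is hyperbolic, with eigenlines spanned by $(1,0)$ and $(E,1)$. A nonempty finite invariant set of lines must lie in both pairs. As $E\ne0$, it could only consist of the line through $(1,E)$. But $\Phi(\nu)$ sends this line to the line through $(1,0)$.

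So the group generated by the support is noncompact and has no finite invariant set of lines. Also $\|\Phi(\nu)^{\pm1}\|\le C/\nu$. Under these conditions Furstenberg's theorem states that $n^{-1}\E\log|\Phi_n\cdots\Phi_1v|$ converges to a positive limit, uniformly over unit vectors $v$ \cite[Part A, Chapters II and III]{BL}.

Fix $E_0\in I$. By continuity there is $n$ such that $\xi=\log|\Phi_n\cdots\Phi_1v|$ has $\E\xi\ge1$ for all unit $v$ and all $E$ near $E_0$. Moreover $|\xi|\le\Xi=\sum_{j\le n}\log(C/\nu_j)$, and $\Xi$ has an exponential moment. For small $s>0$,
\[
\E e^{-s\xi}\le1-s+s^2\E(\Xi^2e^{s\Xi})\le1-s/2 .
\]
Conditioning on successive blocks of length $n$ gives $\E|\Phi_r\cdots\Phi_1v|^{-s}\le Ce^{-cr}$ for $E$ near $E_0$. Markov's inequality and compactness of $I$ finish the proof. The inverses generate the same group, so the same argument applies to them.
\end{proof}

\begin{lemma}\label{lem:sets}
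Let $S,S'$ be independent random subsets of a compact interval, each a union of at most $n$ closed intervals. If each point belongs to each set with probability at most $p$, then $\PP(S\cap S'\ne\emptyset)\le2np$.
\end{lemma}

\begin{proof}
The least point of $S\cap S'$ is a left endpoint of a component of one set, and it lies in the other. Condition on the former set.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:good}]
Let $1\le r\le N/2$. We call the cell $j$ \emph{$(E,r)$-singular} in the following cases.
\begin{itemize}
\item $r\le j\le N-r$, and some unit vector $v$ satisfies
\[
|\Phi_{j+r}\cdots\Phi_{j+1}v|^2+|\Phi_{j-r+1}^{-1}\cdots\Phi_j^{-1}v|^2\le e^{2ar}.
\]
\item $j<r$, and $|\Phi_{j+r}\cdots\Phi_1e_1|\le e^{ar}|\Phi_j\cdots\Phi_1e_1|$.
\item $j>N-r$, and $|\Phi_{j-r+1}^{-1}\cdots\Phi_N^{-1}e_2|\le e^{ar}|\Phi_{j+1}^{-1}\cdots\Phi_N^{-1}e_2|$.
\end{itemize}
This event depends only on the $\nu_i$ with $j-r<i\le j+r$. If it fails and $hu=Eu$, then
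\begin{equation}\label{eq:reg}
|\vec u_j|\le e^{-ar}\big(|\vec u_{j-r}|+|\vec u_{j+r}|\big),
\end{equation}
where $\vec u_i=0$ for $i\notin[0,N]$.

For fixed $E\in I$, a cell is singular with probability at most $Ce^{-cr}$. In the last two cases this is Lemma \ref{lem:ldt}, after conditioning. In the first case write $v=(\cos x,\sin x)$ with $x\in[0,\pi]$. For each of the two independent products, the set of $x$ where the image of $v$ has norm at most $e^{ar}$ consists of at most two intervals. So Lemmas \ref{lem:ldt} and \ref{lem:sets} apply.

For fixed potential, the set of singular $E\in I$ is a union of at most $Cr$ closed intervals. In the last two cases it is a sublevel set of a polynomial of degree at most $8r$. In the first case it is the union of two such sets, because a symmetric $2\times2$ matrix fails to be positive definite exactly when its first entry or its determinant is nonpositive.

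For cells $i<k$ with $k-i\ge2$, put $r=\lfloor(k-i)/2\rfloor$. Call $(i,k)$ \emph{resonant} if both cells are $(E,r)$-singular for a common $E\in I$. The two singular sets are independent, so Lemma \ref{lem:sets} gives
\begin{equation}\label{eq:res}
\PP\big((i,k)\text{ is resonant}\big)\le C_2e^{-c_2(k-i)} .
\end{equation}
Suppose that $(i,k)$ is not resonant. Then each normalized eigenvector $u$ of $h$ with eigenvalue in $I$ satisfies \eqref{eq:reg} at $i$ or at $k$. As $\sum_u|\vec u_l|^2\le2$ for every $l$, the Cauchy--Schwarz inequality gives $\sum_u|\vec u_i||\vec u_k|\le Ce^{-ar}$. The map $u_p\mapsto(-1)^pu_p$ gives the same bound for the eigenvalues in $-I$. With Lemma \ref{lem:edge} we obtain
\begin{equation}\label{eq:Q}
Q(p,q)\le Ce^{-c|p-q|}\quad\text{for $p$ in the cell $i$ and $q$ in the cell $k$.}
\end{equation}

Let $R\ge2$. Call a site $j$ \emph{bad} if $i<j\le k$ for some resonant pair with $k-i\ge R$. By \eqref{eq:Q} and $Q\le1$, every other site satisfies \eqref{eq:good}, with $C_1$ depending on $R$ and $c_1$ independent of it.

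Resonance of $(i,k)$ depends only on the potential in the interval $(i-r,k+r]$, whose length is at most $2(k-i)$. Suppose that more than $\eta N$ sites are bad. By the Vitali covering lemma, there is a family of resonant pairs, each with $k-i\ge R$, whose intervals are disjoint and for which $\sum(k-i)\ge\eta N/6$. For a given such family the resonance events are independent. Summing \eqref{eq:res} over families bounds the probability by
\[
e^{-c_2\eta N/12}\prod_{k-i\ge R}\big(1+C_2e^{-c_2(k-i)/2}\big)
\le\exp\big(-c_2\eta N/12+CNe^{-c_2R/2}\big).
\]
It remains to take $R$ large.
\end{proof}

\subsection{Concentration of the vote}

The next lemma holds for a fixed potential. As in the moment method for product states \cite{An}, its proof uses that an isolated centered factor makes an expectation vanish.

\begin{lemma}\label{lem:conc}
Let $\mathcal J$ be a set of sites that satisfy \eqref{eq:good}, and let $\kappa\in(0,1)$. There are $C,c>0$, depending only on $C_1,c_1,\kappa$, such that for all $t$
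\[
\Prob_t\Big(\sum_{j\in\mathcal J}(Z_j-m_j(t))\le-\kappa N\Big)\le Ce^{-cN}.
\]
\end{lemma}

\begin{proof}
We may assume $C_1\ge1$. Choose an integer $L$ so large that $z=8C_1e^{-c_1L}<1$ and $2z^{1/6}/(1-z^{1/2})\le\kappa/4$. Let $S$ be the intersection of $\mathcal J$ with a residue class modulo $3L$.

Put $\xi_j=Z_j(t)-m_j(t)$. Subtract from each $Z_j^{(n+1)L}(t)$ its mean in $\up$, and take successive differences in $n$. By Lemma \ref{lem:loc} this gives $\xi_j=\sum_{n\ge0}\xi_{j,n}$. Here $\xi_{j,n}$ acts within distance $(n+1)L$ of $j$ and has mean zero in $\up$. Also $\|\xi_{j,0}\|\le2$, and $\|\xi_{j,n}\|\le z^n$ for $n\ge1$.

Let $S'\subset S$, and consider a term $\la\up,\prod_{j\in S'}\xi_{j,n_j}\up\ra$. It vanishes unless the interval of each factor with $n_j=0$ meets the interval of another factor. The intervals with $n_j=0$ are pairwise disjoint, and an interval with $n_k\ge1$ meets at most $2\lfloor(n_k+2)/3\rfloor\le2n_k$ of them. So a nonzero term has $|S'|\le3\sum_kn_k$. Therefore
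\begin{equation}\label{eq:multi}
\Big|\Big\la\up,\prod_{j\in S'}\xi_j\up\Big\ra\Big|
\le2^{|S'|}z^{|S'|/6}\Big(\sum_{n\ge0}z^{n/2}\Big)^{|S'|}\le(\kappa/4)^{|S'|}.
\end{equation}

The $\xi_j$ commute and have norm at most $2$. Put $\theta=\kappa/16$, so that $e^{-\theta\xi_j}\le e^{4\theta^2}(1-\theta\xi_j)$. Expanding the product over $S$ and using \eqref{eq:multi}, we get
\[
\big\la\up,e^{-\theta\sum_{j\in S}\xi_j}\up\big\ra\le e^{4\theta^2|S|}(1+\theta\kappa/4)^{|S|}\le e^{\theta\kappa|S|/2}.
\]
Since $|S|\le N/(3L)+1$, the event $\sum_{j\in S}\xi_j\le-\kappa N/(3L)$ has probability at most $Ce^{-\theta\kappa N/(6L)}$. Now sum over the $3L$ residue classes.
\end{proof}

\subsection{Conclusion}

Apply Proposition \ref{prop:good} with $\eta=1/4$. It gives a constant $\Lambda$ such that at least $3N/4$ sites have $\rho_j(0)\le\Lambda$. Put
\begin{equation}\label{eq:kappa}
\kappa=\tfrac18\exp(-16g^{-2}\Lambda).
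\end{equation}
Apply the proposition again with $\eta=\kappa$. Both conclusions hold on an event $\mathcal E$ with $\PP(\mathcal E^c)\le Ce^{-cN}$.

Let $\mathcal J$ be the set of sites that satisfy \eqref{eq:good} in the second application and have $\rho_j(d_j)\le g/16$. By \eqref{eq:good}, the last condition removes only a bounded number of sites. So on $\mathcal E$ we have $|\mathcal J^c|\le2\kappa N\le N/4$. By Proposition \ref{prop:pf}, $m_j(t)>0$ on $\mathcal J$, and $m_j(t)\ge8\kappa$ at $N/2$ or more sites of $\mathcal J$. Hence for all $t$,
\begin{equation}\label{eq:Mlow}
M\ge\sum_{j\in\mathcal J}(Z_j-m_j(t))+2\kappa N .
\end{equation}
Lemma \ref{lem:conc} gives $\sup_t\Prob_t(M\le\kappa N)\le Ce^{-cN}$ on $\mathcal E$. Lemma \ref{lem:red} now proves \eqref{eq:main}, and \eqref{eq:delta} is part of Lemma \ref{lem:edge}.

The right side of \eqref{eq:main} is summable, so the supremum there tends to zero almost surely. This gives the first limit in \eqref{eq:T}. The second follows from \eqref{eq:delta} and the law of large numbers. \qed

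\section{Proof of Theorem \ref{thm:twopoint}}\label{sec:two}

Again take $B=A'$ and $t_*=\infty$. By \eqref{eq:DL} and Lemma \ref{lem:edge},
\[
\E\rho_j(r)\le\tau(r):=\sum_{n\ge r}n\big(f(n)+Ce^{-cn}\big),
\]
and $\tau(r)\to0$ as $r\to\infty$. Fix $\theta\in(0,1)$, put $\Lambda=4\tau(0)/\theta$, and define $\kappa$ by \eqref{eq:kappa}.

With probability at least $1-\theta$ we have $\sum_j\rho_j(0)\le N\tau(0)/\theta$, and then at least $3N/4$ sites have $\rho_j(0)\le\Lambda$. The expected number of sites with $\rho_j(d_j)>g/16$ is at most $32g^{-1}\sum_{d\le N}\tau(d)=o(N)$. So with probability $1-o(1)$ there are at most $2\kappa N$ of them. When both events occur, Proposition \ref{prop:pf} gives $\la M\ra_t\ge2\kappa N$ for all $t$.

Taking $r=\lfloor\sqrt N\rfloor$ in \eqref{eq:var} gives $\E\sup_t\Var_tM=o(N^2)$. By Chebyshev's inequality and Lemma \ref{lem:red},
\[
\limsup_{N\to\infty}\E\sup_t|F_N(t)-\cos^2(\delta_Nt/2)|\le\theta .
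\]
As $\theta$ is arbitrary, the first assertion follows. The second follows from $\delta_N\le Ce^{-cN}$. \qed

\section{Proof of Theorems \ref{thm:clean} and \ref{thm:cef}}\label{sec:clean}

In this section $\mu_j=\mu$ and $B=A$, so that $U_t\up=\psi_t$. Since $A$ is tridiagonal and $\|A\|\le2$, the exponential series gives
\begin{equation}\label{eq:cone}
Q(p,q)\le e^{6t_*-|p-q|},\qquad\rho_j(r)\le Ce^{6t_*-r/2}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:cef}}

Take $t_*=t$ large and $d_j\ge30t$. By \eqref{eq:cone}, Proposition \ref{prop:pf} applies. With $K=K_j(t)$ it gives
\begin{equation}\label{eq:series}
\log m_j(t)=-\frac14\sum_{n\ge1}\frac{\tr(K^TK)^n}n,\qquad
\tr(K^TK)^n\le(1-g^2/16)^{n-1}\tr K^TK .
\end{equation}

Let $K_\infty$ be the corresponding operator for the chain on $\Z$. Expand $\Gamma_t=\sum_nt^n\mathrm{ad}_A^n\Gamma_0/n!$. The block $(1-P_j)(\mathrm{ad}_A^n\Gamma_0)P_j$ has norm at most $4^n$ and rank at most $n+1$. For $n<d_j$ it is the same for both chains. So $\|K-K_\infty\|_{\HS}\le2e^{4et-d_j/2}\le2e^{-4t}$, and it suffices to compute the traces for $K_\infty$.

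On the infinite chain, move the cut to $j=0$ and take the Fourier transform $\hat u(k)=\sum_n(u_{2n},u_{2n+1})^Te^{-ink}$. The symbols of $A$ and $\Gamma_0$ are
\[
\hat A=\begin{pmatrix}0&1+\mu e^{-ik}\\-1-\mu e^{ik}&0\end{pmatrix}=i\omega(\pi_+-\pi_-),\qquad
\hat\Gamma_0=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Here $\omega(k)=|1+\mu e^{ik}|$, and $\pi_\pm(k)$ are smooth orthogonal projections of rank one. The symbol of $\Gamma_t$ is
\[
G_t=G^0+e^{2it\omega}G^++e^{-2it\omega}G^-,\qquad G^\pm=\pi_\pm\hat\Gamma_0\pi_\mp,
\]
with $G^0$ smooth and independent of $t$. Put $\chi=|\tr\pi_+\hat\Gamma_0|=(1+\mu\cos k)/\omega$. Then
\begin{equation}\label{eq:G}
(G^\pm)^2=0,\qquad G^\pm G^\mp=-(1-\chi^2)\pi_\pm .
\end{equation}

The operator $\mathcal C_t=[P_0,\Gamma_t]$ is a self-adjoint contraction, and $\tr\mathcal C_t^{2n}=2\tr(K_\infty^TK_\infty)^n$. Its Fourier kernel is
\[
\mathcal C_t(k,k')=\frac{G_t(k)-G_t(k')}{2\pi(1-e^{-i(k-k')})},\qquad
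\|\mathcal C_t(k,k')\|\le\frac{Ct}{1+t|k-k'|},
\]
where $|k-k'|$ is the distance on the circle. In particular $\|\mathcal C_t\|_{\HS}=O(\sqrt t)$.

Fix $n$, and restrict the kernel to $|k-k'|\le1/n$. This changes it by $O(1)$ in Hilbert--Schmidt norm, and so changes $\tr\mathcal C_t^{2n}$ by $O(\sqrt t)$. Write the trace as a cyclic integral over $k_0,\dots,k_{2n-1}$. The cycle can no longer wind around the circle, so we may substitute $k_l=k+x_l/t$ with $x_0=x_{2n}=0$. After division by $t$, the integrand is bounded by $C\prod_{l=0}^{2n-1}(1+|x_l-x_{l+1}|)^{-1}$. This is integrable by Young's inequality, as $(1+|x|)^{-1}\in L^{2n/(2n-1)}(\R)$.

For fixed $x\ne y$, with $\omega,\omega',G^\pm$ evaluated at $k$,
\[
\frac1t\,\mathcal C_t\Big(k+\frac xt,k+\frac yt\Big)
=\frac{\sin(\omega'(x-y))}{\pi(x-y)}\sum_\pm\pm e^{\pm i(2t\omega+\omega'(x+y))}G^\pm+o(1).
\]
By \eqref{eq:G}, only the two alternating products of $G^+$ and $G^-$ survive. Their phases cancel, and each contributes $(1-\chi^2)^n$ to the matrix trace. The sine kernel is, up to sign, the projection onto the frequencies in $[-|\omega'|,|\omega'|]$, so its cyclic integral is $|\omega'|/\pi$. By dominated convergence,
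\[
\lim_{t\to\infty}\frac1t\tr(K_\infty^TK_\infty)^n=\frac1\pi\int_{-\pi}^\pi|\omega'|(1-\chi^2)^n\,dk .
\]
The bound in \eqref{eq:series} allows us to sum over $n$. With $b=\sqrt{1-\mu^2}$ we have $\chi=(\omega^2+b^2)/(2\omega)$, which equals $1$ at $\omega=1\pm\mu$. Changing variables and integrating by parts,
\[
-\lim_{t\to\infty}\frac{\log m_j(t)}t
=\frac1\pi\int_{1-\mu}^{1+\mu}\log\frac{2\omega}{\omega^2+b^2}\,d\omega
=\frac1\pi\int_{1-\mu}^{1+\mu}\Big(1-\frac{2b^2}{\omega^2+b^2}\Big)d\omega .
\]
The last expression equals $\frac2\pi(\mu-b\arcsin\mu)=\lambda$. \qed

\subsection{Proof of Theorem \ref{thm:clean}}

Take $t_*=C_0t_N$ and $\ell=\lceil C_3\log N\rceil$. By \eqref{eq:cone} we can fix $C_3$ so that $\ell\ge30t_*$ and $\rho_j(\ell)\le N^{-10}$ for all $j$. Then \eqref{eq:var} gives
\begin{equation}\label{eq:varS}
\Var_t\sum_{j\in S}Z_j\le C\ell|S|\qquad(0\le t\le t_*).
\end{equation}

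\emph{Case 1: $0\le t\le(1-\theta)t_N$.} For $d_j\ge\ell$ we have $m_j(t)\ge ce^{-(1+\theta)\lambda t}$. For large $t$ this follows from Theorem \ref{thm:cef}. For bounded $t$ it follows from \eqref{eq:pf2} with a bounded horizon. Hence $\la M\ra_t\ge cN^{(1+\theta^2)/2}$. By \eqref{eq:varS}, Chebyshev's inequality and Lemma \ref{lem:fid}, $1-F_N(t)\le C\ell N^{-\theta^2}$.

\emph{Case 2: $(1+\theta)t_N\le t\le t_*$.} Let $t=t(N)$ be any sequence in this range, and put $\sigma^2=\Var_tM$. Theorem \ref{thm:cef} gives $0<m_j(t)\le N^{-1/2-\theta/4}$ for $d_j\ge\ell$. So
\begin{equation}\label{eq:mean}
|\la M\ra_t|\le N^{1/2-\theta/4}+2\ell .
\end{equation}

We next bound $\sigma$ from below. By Lemma \ref{lem:loc}, $\la Z_jZ_{j+3\ell}\ra_t=o(1)$ whenever $d_j,d_{j+3\ell}\ge\ell$. Also
\[
1-Z_jZ_{j+3\ell}\le\sum_{i=j}^{j+3\ell-1}(1-Z_iZ_{i+1}).
\]
Conservation of energy therefore gives
\[
\mu\Big|\sum_j\la X_j\ra_t\Big|=\sum_j\la1-Z_jZ_{j+1}\ra_t\ge cN/\ell .
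\]
We have $Y_j=c_{2j-1}c_{2j}Z_j$. By \eqref{eq:heis}, \eqref{eq:cone} and Lemma \ref{lem:loc}, $U_t^*Y_jU_t$ is within $CN^{-10}$ of an operator on $[j-\ell,j+\ell]$, provided $C_3$ is large. Hence $\Var_t\sum_jY_j\le C\ell N$. Since $[M,\sum_jY_j]=-2i\sum_jX_j$, the uncertainty relation yields
\begin{equation}\label{eq:sigma}
\sigma^2\ge cN/\ell^3 .
\end{equation}

Finally, divide the chain into $O(N^{3/4})$ blocks of length at most $N^{1/4}$, separated by gaps of $2\ell$ sites. Let $M_b$ be the magnetization of the block $b$. By \eqref{eq:varS}, the total magnetization of the gaps has variance $O(\ell^2N^{3/4})=o(\sigma^2)$. The $\ell$-neighborhoods of the blocks are disjoint. Replacing each $Z_j(t)$ by $Z_j^\ell(t)$ shows that $\sum_b\Var_tM_b=(1+o(1))\sigma^2$, and that for $|x|\le1$
\[
\Big\la\prod_be^{ixM_b}\Big\ra_t=\prod_b\la e^{ixM_b}\ra_t+O(N^{-9}).
\]
As $|M_b|\le N^{1/4}=o(\sigma)$, Lindeberg's theorem applies to independent copies of the $M_b$. So $(M-\la M\ra_t)/\sigma$ converges in law to a standard Gaussian. By \eqref{eq:mean} and \eqref{eq:sigma}, $\la M\ra_t/\sigma\to0$. Lemma \ref{lem:fid} gives $\Prob_t(M>0)\le F_N(t)\le\Prob_t(M\ge0)$, and hence $F_N(t)\to\frac12$. \qed

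\section{Proof of Theorems \ref{thm:order} and \ref{thm:wire}}\label{sec:app}

\subsection{Proof of Theorem \ref{thm:order}}

On the event $\mathcal E$ of Section \ref{sec:iid}, \eqref{eq:Mlow} gives $\la\phi_t,M\phi_t\ra\ge2\kappa N$ for all $t$. By \eqref{eq:split}, $\|\psi_t-\phi_t\|\le\delta_N|t|/2$. Hence $\la\psi_t,M\psi_t\ra\ge(2\kappa-\delta_N|t|)N$. \qed

\subsection{Proof of Theorem \ref{thm:wire}}

The extra term in \eqref{eq:XY} is $\frac{i\upsilon}2\sum_jc_{2j-1}c_{2j+2}$. So $V$ is admissible of type (b), with $R_0=3$.

Up to a constant factor and a rotation of the spin axes, \eqref{eq:XY} is the XY chain of \cite{CS} with anisotropy $\gamma=(1+\upsilon)/(1-\upsilon)\in(0,1)\cup(1,\infty)$. Its one-particle block Jacobi matrix $\mathcal M_N$ is a constant multiple of $iA$, after a unitary change of basis within each pair $\{2j-1,2j\}$. Theorem 2.1 of \cite{CS} covers such $\gamma$ and every nonconstant, compactly supported i.i.d.\ field. For each compact interval $J\subset\R\setminus\{0\}$ and each $\zeta\in(0,1)$, it bounds the $2\times2$ blocks by
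\[
\E\sup_t\big\|\big(e^{-it\mathcal M_N}\mathbf 1_J(\mathcal M_N)\big)_{jk}\big\|\le Ce^{-c|j-k|^\zeta},
\]
uniformly in $N$. Apply this to the two intervals that correspond to $\pm[1-\eps,1+\eps]$. We obtain \eqref{eq:DL} with $f(n)=Ce^{-c\sqrt n}$, and Theorem \ref{thm:twopoint} applies. \qed

\end{document}
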